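\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\Qsf}{\mathbb Q_{\mathrm{sf}}}
\newcommand{\Rtrop}{\mathbb R_{\mathrm{trop}}}
\newcommand{\Sec}{\mathbb S}
\newcommand{\pcrit}{p_{\operatorname{crit}}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\re}{\operatorname{Re}}
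\newcommand{\im}{\operatorname{Im}}

\title[Critical points over semifields]{The positive critical point theorem over an arbitrary semifield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a semifield `Perron closed' if every equation $y^d=c_1y^{d-1}+\dots+c_d$ over it has a solution. Judd and Rietsch proved that a Laurent polynomial over the semifield of positive generalised Puiseux series has a unique positive critical point if $0$ is an interior point of its Newton polytope. We determine all semifields over which this theorem holds. Uniqueness is always true, and existence is true precisely for the Perron closed semifields. Moreover there is a subtraction-free formula for the critical point, the same for every semifield, which involves only radicals of the coefficients and the root of one equation of the above kind.

We also go beyond Laurent polynomials. A system of polynomial equations over $\Q$ with parameters is uniquely solvable in positive Puiseux series if and only if it is uniquely solvable in every Perron closed semifield, and we characterise these systems by a real inequality. As applications we find the exact range of the theorem for potentials with logarithmic terms, and we obtain a Jacobian criterion for subtraction-free maps.
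\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{s:intro1}
We first state the main results in concrete terms. A \emph{semifield} is an abelian group $P$, written multiplicatively, with a commutative and associative addition over which multiplication distributes. Addition need not be cancellative. An empty sum is denoted by a symbol $0\notin P$. Basic examples are $\R_{>0}$, the tropical semifield $\Rtrop=(\R,\min,+)$, and the positive part $\KK_{>0}$ of the field $\KK$ of generalised Puiseux series. Here $\KK$ consists of the series $\sum c_kt^{\mu_k}$ with $c_k\in\C$ and with real exponents which are finite in number or tend to $+\infty$. A series is positive if its \emph{leading} coefficient is in $\R_{>0}$.

Let $W=\sum_{i=1}^n\gamma_ix^{v_i}$ with $\gamma_i\in P$ and $v_i\in\Z^r$. Following \cite{JR} we call $W$ \emph{complete} if the convex hull of the $v_i$ is a neighbourhood of $0$ in $\R^r$. For $c\in\R$ write $c_\pm=\max(\pm c,0)$, and for $u\in\Z^r$ put
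\[
\partial_u^\pm W=\sum_{i=1}^n\langle v_i,u\rangle_\pm\,\gamma_ix^{v_i}.
\]
We say that $p\in P^r$ is a \emph{critical point} of $W$ if
\begin{equation}\label{e:crit}
\partial_u^+W(p)=\partial_u^-W(p)\qquad\text{for all }u\in\Z^r.
\end{equation}
If $P$ is contained in a field, this is the usual notion. The main theorem of Judd and Rietsch \cite[Theorem~1.1]{JR} says that a complete $W$ over $\KK_{>0}$ has exactly one critical point in $\KK_{>0}^r$.

By a \emph{Perron equation} over $P$ we mean an equation
\begin{equation}\label{e:perron}
y^d=c_1y^{d-1}+\dots+c_{d-1}y+c_d,\qquad c_1,\dots,c_{d-1}\in P\cup\{0\},\quad c_d\in P.
\end{equation}
We call $P$ \emph{Perron closed} if all of these have solutions in $P$.

\begin{theorem}\label{t:main}
Let $P$ be any semifield.
\begin{enumerate}
\item A complete Laurent polynomial over $P$ has at most one critical point.
\item Every complete Laurent polynomial over $P$, in any number of variables, has a critical point if and only if $P$ is Perron closed.
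\item $P$ embeds in a Perron closed semifield.
\end{enumerate}
\end{theorem}

Hensel's lemma in one variable shows that $\KK_{>0}$ is Perron closed. So the theorem of \cite{JR} is a special case, and our proof does not use it. Existence comes from the following formula.

\begin{theorem}\label{t:formula}
Fix $v_1,\dots,v_n\in\Z^r$ whose convex hull is a neighbourhood of $0$. There are integers $\ell,d\ge1$ and subtraction-free rational functions $c_1(b),\dots,c_d(b)$ and $R_1(b,y),\dots,R_r(b,y)$ over $\Q$, where $b=(b_1,\dots,b_n)$, with the following property. If $\gamma_i,b_i,\rho$ are elements of any semifield such that
\[
b_i^\ell=\gamma_i,\qquad \rho^d=c_1(b)\rho^{d-1}+\dots+c_d(b),
\]
then $(R_1(b,\rho),\dots,R_r(b,\rho))$ is the critical point of $\sum\gamma_ix^{v_i}$.
\end{theorem}

Both theorems are derived from a result about arbitrary systems of polynomial equations over $\Q$, with parameters $a\in P^m$ and unknowns $x\in P^r$. This is Theorem~\ref{t:transfer}. It says that unique solvability for all $a$ over the one semifield $\KK_{>0}$ is equivalent to the same property over every Perron closed semifield, and also to a uniform inequality over $\R_{>0}$. Whenever these conditions hold, the solution is given by a formula as in Theorem~\ref{t:formula}. In particular this characterises the families of subtraction-free superpotentials, Laurent or not, which satisfy the conclusion of the Judd--Rietsch theorem.

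\subsection{}\label{s:background}
Theorem~\ref{t:main} has several precursors, each concerning a particular semifield. Over $\R_{>0}$ the critical point is the conifold point of Galkin \cite{Galkin}, and its existence is closely related to Birch's theorem \cite{Birch}. Over $\KK_{>0}$ a critical point was constructed for leading order potentials of toric manifolds by Fukaya, Oh, Ohta and Ono \cite{FOOO}. Existence and uniqueness in general are due to \cite{JR}, where ordinary Puiseux series are also treated. Rietsch \cite{Rietsch} later showed that the critical point is $t$-adically continuous in the coefficients. Over $\Rtrop$ the equations \eqref{e:crit} are, up to sign, the max-balancing conditions studied for graphs in \cite{SS} and for oriented matroids in \cite{HS}. The paper \cite{JR} also allows real exponents $v_i$. Our methods are algebraic and do not cover irrational exponents.

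Our proofs borrow a number of ideas. Positivity of coefficients comes from theorems of P\'olya, Handelman \cite{Handelman} and Einsiedler--Tuncel \cite{ET}, and Proposition~\ref{p:formula} can be viewed as a P\'olya theorem for algebraic functions. The reduction of a system to one equation of a special shape is modelled on Gabber's characterisation of henselian pairs \cite{Gabber}. We also use the monodromy argument of the Abhyankar--Jung theorem, the description of Nash functions through normalisation due to Artin and Mazur \cite{AM}, and the trace formula behind rational univariate representations \cite{Rouillier}.

\subsection{}\label{s:applicationsintro}
We give three kinds of application.

\subsubsection{}
Perron closedness is easy to test for fields with a positive part in the sense of Lusztig \cite{Lusztig}. For an ordered field it means real closed. For a valued field of any rank, with positivity defined by leading coefficients, it means that the field is henselian, the value group is divisible, and the positive part of the residue field is Perron closed. See Proposition~\ref{p:valued}.

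\subsubsection{}
Equivariant superpotentials have the form $W-\sum_j\lambda_j\log x^{w_j}$. Theorem~\ref{t:log} gives a necessary and sufficient polyhedral condition on the $v_i$ and $w_j$ for such a function to have a unique critical point for all $\gamma_i,\lambda_j\in\KK_{>0}$. With no logarithmic terms the condition is completeness. So this extends \cite{JR} over $\KK$ itself.

\subsubsection{}
A subtraction-free rational map over $\Q$ permutes $\KK_{>0}^r$ if and only if its logarithmic Jacobian determinant is bounded away from zero on $\R_{>0}^r$. This is Theorem~\ref{t:jacobian}.

\subsection{}
Section~\ref{s:semifields} collects what we need about semifields. The general theorem is stated in Section~\ref{s:theorem} and proved in Section~\ref{s:proof}. In Section~\ref{s:critical} we deduce Theorems~\ref{t:main} and~\ref{t:formula}, and we extend the extremal property of the tropical critical point from \cite{JR}. Sections~\ref{s:log} and~\ref{s:maps} treat logarithmic terms and subtraction-free maps.

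\section{Semifields and positivity}\label{s:semifields}

\subsection{Subtraction-free functions}
A Laurent polynomial over $\Q$ in $a=(a_1,\dots,a_m)$ is \emph{positive} if it is nonzero and has nonnegative coefficients. Quotients of positive Laurent polynomials form the semifield $\Qsf(a)$ of \emph{subtraction-free} functions. Evaluation at any point of $P^m$ is a well-defined homomorphism $\Qsf(a)\to P$. We apply $\log$ and $\exp$ to vectors coordinatewise, and norms are Euclidean. A \emph{tube} is a set $\{\alpha\in\C^m\mid\|\im\alpha\|<\eta\}$ with $\eta>0$.

\begin{lemma}\label{l:tube}
For $g\in\Qsf(a)$ the function $\alpha\mapsto\log g(e^\alpha)$ extends holomorphically to a tube, with bounded first and second derivatives.
\end{lemma}

\begin{proof}
We may assume that $g$ is a positive Laurent polynomial. On a thin tube $\re g(e^\alpha)\ge\frac12g(e^{\re\alpha})$, and each derivative of $g(e^\alpha)$ is $O(g(e^{\re\alpha}))$.
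\end{proof}

The next lemma is a form of a theorem of Handelman \cite{Handelman}. We derive it from P\'olya's theorem by the method of \cite{Schweighofer}.

\begin{lemma}\label{l:polya}
Let $f,g$ be Laurent polynomials over $\Q$ with $g$ positive. If $f/g$ lies between two positive constants on $\R_{>0}^m$, then $f/g\in\Qsf(a)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be the monomials whose exponents lie in the Newton polytope of $g$, and let $e=\sum z_i$. Since $f/g$ is bounded, $f=L(z)$ for a linear form $L$. Since $e/g$ is bounded, $f/e$ has positive infimum. The points of the standard simplex which satisfy the homogeneous relations between the $z_i$ form the nonnegative part of a projective toric variety. This is the closure of the set of points $z(a)/e(a)$ with $a\in\R_{>0}^m$, so $L>0$ on it.

Now treat the $z_i$ as variables. Multiply generators of the relations by powers of $e$ to give them a common degree $N\ge 1$, and let $Q$ be the sum of their squares. For a large integer $\lambda$ the form $Le^{2N-1}+\lambda Q$ is strictly positive on the simplex. P\'olya's theorem says that the product of such a form with a large power of $e$ has nonnegative coefficients. Substituting the monomials back, we find that $e^{N'}f$ is positive for some $N'$.
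\end{proof}

\subsection{Adjoining Perron roots}
We say that $P$ \emph{lies in} a nonzero commutative $\Q$-algebra $A$ if it is a subgroup of $A^\times$ with the addition of $A$. In that case we write \eqref{e:perron} as $f(y)=0$ with $f$ monic, and we have
\begin{equation}\label{e:simple}
yf'(y)\equiv\sum_{j=1}^d jc_jy^{d-j}\pmod f.
\end{equation}

\begin{lemma}\label{l:adjoin}
Given a Perron equation over $P$, there is a semifield $P'\supseteq P$ containing a solution $y$, with the following properties.
\begin{enumerate}
\item Given a homomorphism $P\to P''$ and a solution $y''\in P''$ of the image equation, there is an extension $P'\to P''$ which sends $y$ to $y''$.
\item If $P$ lies in a reduced algebra, then so does $P'$.
\end{enumerate}
Consequently every semifield embeds in a Perron closed one.
\end{lemma}

\begin{proof}
Let $S$ be the set of nonzero polynomials in $y$ of degree less than $d$ with coefficients in $P\cup\{0\}$. We multiply them using \eqref{e:perron} to lower degrees. The structure constants are polynomials in the $c_j$ with nonnegative integer coefficients, so the semiring axioms follow from those of $\Z[c_1,\dots,c_d][y]/(f)$. Because $c_d\ne0$, the set $S$ is closed under multiplication as well as addition.

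Let $P'$ be the semifield of fractions $s/s'$ of elements of $S$, where $s/s'=u/u'$ if $wsu'=wus'$ for some $w\in S$. If $c,c'\in P$ become equal in $P'$, then $cw=c'w$ for some $w\in S$, and a nonzero coefficient of $w$ shows that $c=c'$. Thus $P\subseteq P'$, and (1) is clear.

If $P$ lies in $A$, then $S\subset A[y]/(f)$ and $P'$ lies in $A'=S^{-1}(A[y]/(f))$. By \eqref{e:simple} the element $f'(y)$ is invertible in $A'$. So $A'$ is a localisation of an \'etale $A$-algebra, and it is reduced if $A$ is.

For the last claim, adjoin solutions of all Perron equations over $P$ by transfinite induction, repeat this countably many times, and take the union.
\end{proof}

Products and quotients of Perron closed semifields are clearly Perron closed.

\subsection{Valued fields and ordered fields}
We will use the polynomial
\begin{equation}\label{e:model}
f_d(y)=(y-d-1)(y+1)^{d-1}.
\end{equation}
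For $0\le j<d$ its coefficient of $y^j$ is the negative integer $\binom{d-1}{j-1}-(d+1)\binom{d-1}{j}$. So every monic polynomial of degree $d$ near $f_d$ defines a Perron equation.

\begin{prop}\label{p:valued}
\begin{enumerate}
\item Let $F$ be a valued field with residue field $k$, and let $\ac:F^\times\to k^\times$ be a homomorphism which agrees with the residue map on units. Let $k_{>0}$ be a semifield lying in $k$. Then the semifield $F_{>0}=\ac^{-1}(k_{>0})$ is Perron closed if and only if $F$ is henselian, its value group is divisible, and $k_{>0}$ is Perron closed.
\item The positive cone of an ordered field is Perron closed if and only if the field is real closed.
\end{enumerate}
In particular $\KK_{>0}$ and its quotient $\Rtrop$ are Perron closed.
\end{prop}

\begin{proof}
(1) Every element of the value group is attained on $F_{>0}$. Assume the three conditions. After rescaling $y$ in \eqref{e:perron} we have $\min_j\Val(c_j)=0$. The reduced equation has a root in $k_{>0}$. This root is simple by \eqref{e:simple}, so it lifts to $F_{>0}$.

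Conversely let $F_{>0}$ be Perron closed. The equations $y^d=c$ give divisibility. If the nonzero $c_j$ are units then so is any solution in $F_{>0}$, hence $k_{>0}$ is Perron closed. By \cite[Theorem~4.1.3]{EP}, $F$ is henselian if every monic polynomial with reduction $X^{d-1}(X+1)$ has a root in $F$. The substitution $X=-(y+1)/(d+2)$ turns such a polynomial into a scalar multiple of a monic one with reduction $f_d$. This defines a Perron equation, so it has a root.

(2) One direction is the intermediate value theorem. For the other, apply the preceding paragraph to the valuation whose ring is the convex hull of $\Q$. It is henselian with divisible value group, and its residue field $k\subseteq\R$ has Perron closed positive cone. An ordered field with such a valuation is real closed if $k$ is, see \cite[Theorem~4.3.7]{EP}. Let $L\subseteq\R$ be an extension of $k$ of degree $d$. Since $L$ is dense in $L\otimes_k\R$, it contains an element near $d+1$ whose other $d-1$ conjugates are near $-1$. Its characteristic polynomial has a simple root, so it is irreducible. It is near $f_d$, so it has a root in $k$. Hence $d=1$.
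\end{proof}

\subsection{Points of a variety over a semifield}
Let $T^m$ be the split torus of dimension $m$ over $\Q$. By a \emph{subvariety} we mean a reduced closed subscheme over $\Q$, possibly reducible.

\begin{defn}
A \emph{relation} of a subvariety $Z\subseteq T^m$ is an equation $f=g$, where $f,g$ are positive Laurent polynomials and $f-g$ vanishes on $Z$. For a semifield $P$ we let $Z(P)$ be the set of points of $P^m$ which satisfy all relations of $Z$.
\end{defn}

If $P$ lies in a field $F$ then $Z(P)=Z(F)\cap P^m$, because every Laurent polynomial is a difference of two positive ones.

\begin{prop}[\cite{ET,SW}]\label{p:ET}
If $Z(\KK_{>0})$ is empty, then some positive Laurent polynomial vanishes on $Z$.
\end{prop}

Namely, Einsiedler and Tuncel show that a real polynomial ideal contains a nonzero polynomial with nonnegative coefficients unless one of its initial ideals has a positive real zero. Such a zero lifts to a Puiseux series solution with positive leading coefficients, see \cite[Propositions~2.1--2.3]{SW} and \cite{Payne}. The coefficients can be taken rational, since vanishing on $Z$ is a rational linear condition on them.

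\section{The transfer theorem}\label{s:theorem}

Write the coordinates of $T^{m+r}$ as $(a,x)$, with parameters $a=(a_1,\dots,a_m)$ and unknowns $x=(x_1,\dots,x_r)$. We call $Z\subseteq T^{m+r}$ \emph{uniquely solvable} over $P$ if the projection $Z(P)\to P^m$ is bijective.

\begin{defn}\label{d:formula}
A \emph{Perron formula} consists of integers $\ell,d\ge1$ and functions $c_1,\dots,c_d\in\Qsf(b)$ and $R_1,\dots,R_r\in\Qsf(b,y)$, where $b=(b_1,\dots,b_m)$. A \emph{value} of the formula at $a\in P^m$ is a point $(R_1(b,\rho),\dots,R_r(b,\rho))$, where $b\in P^m$ and $\rho\in P$ satisfy
\[
b_i^\ell=a_i,\qquad\rho^d=c_1(b)\rho^{d-1}+\dots+c_d(b).
\]
\end{defn}

\begin{theorem}\label{t:transfer}
The following conditions on a subvariety $Z\subseteq T^{m+r}$ are equivalent.
\begin{enumerate}
\item[(a)] $Z$ is uniquely solvable over $\KK_{>0}$.
\item[(b)] $Z$ is uniquely solvable over every Perron closed semifield.
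\item[(c)] $Z(\R_{>0})$ is the graph of a map $p:\R_{>0}^m\to\R_{>0}^r$, and there are a constant $C>0$ and relations $f_j=g_j$ of $Z$, $1\le j\le k$, such that $\varphi=(f_j/g_j)_j$ satisfies
\begin{equation}\label{e:bound}
\|\log x-\log p(a)\|\le C\,\|\log\varphi(a,x)\|\qquad\text{for all }(a,x)\in\R_{>0}^{m+r}.
\end{equation}
\end{enumerate}
Suppose these conditions hold. Then there is a Perron formula such that $(a,x)\in Z(P)$ whenever $P$ is a semifield and $x$ is a value of the formula at $a\in P^m$. Moreover for any $\varphi$ as in \textup{(c)} and any semifield $P$, the equations $\varphi(a,x)=1$ define $Z(P)$, and they have at most one solution $x$ for each $a$.
\end{theorem}

\begin{example}\label{ex:fail}
The equation $x+a_1=x^{-1}+a_2$ is uniquely solvable over the positive cone of every real closed field. But for $a_1=t^{-1}+3\sqrt{-1}$ and $a_2=t^{-1}$ both of its roots in $\KK$ are purely imaginary constants. Over $\Rtrop$ it can have a whole interval of solutions. So the inequality in (c) cannot be omitted.
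\end{example}

\section{Proof of Theorem~\ref{t:transfer}}\label{s:proof}

For $\varepsilon>0$ let $\Sec_\varepsilon=\{z\in\C\mid|\im z|<\varepsilon\re z\}$.

\begin{defn}
A function $h:\R_{>0}^m\to\R_{>0}$ is \emph{sectorial} if it extends to a nowhere vanishing holomorphic function on some $\Sec_\varepsilon^m$ and is algebraic over $\Q(a)$.
\end{defn}

In the first two subsections we show that sectorial functions have Perron formulas. After that we show that each of (c) and (a) makes the solution sectorial, and we prove uniqueness in each case.

\subsection{Sectorial functions at the toric boundary}
We refer to \cite{Fulton} for toric varieties. Let $X$ be a smooth projective toric variety over $\Q$, with torus coordinates $b$, and let $X_{\ge0}$ be the closure of $\R_{>0}^m$ in $X(\C)$. This compact set meets the chart $\C^m$ of each maximal cone in $\R_{\ge0}^m$.

For an ample torus-invariant divisor $A$, let $g_A$ be the sum of the monomials in $b$ which are sections of $\mathcal O(A)$. In each chart this section is a polynomial with nonnegative coefficients and constant term $1$. Hence it has no zeros on $X_{\ge0}$, and the divisor of the rational function $g_A$ is $-A$ near $X_{\ge0}$.

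\begin{lemma}\label{l:boundary}
Let $h_1,\dots,h_r$ be sectorial. There are $\ell\ge1$, a smooth projective toric variety $X$ and $q_1,\dots,q_r\in\Qsf(b)$ such that each $h_j(b_1^\ell,\dots,b_m^\ell)/q_j(b)$ extends to a nonvanishing holomorphic function near every point of $X_{\ge0}$.
\end{lemma}

\begin{proof}
Let $G_j\in\Q[a,y]$ be irreducible with $G_j(a,h_j(a))=0$. Let $\Delta\in\Q[a]\setminus\{0\}$ be the product of the leading coefficients, constant terms and discriminants of the $G_j$ with respect to $y$. Put $\ell=(\max_j\deg_yG_j)!$ and $a_i=b_i^\ell$. Let $X$ be given by a smooth projective fan refining the inner normal fan of the Newton polytope of $\Delta$. In the coordinates $s_1,\dots,s_m$ of any chart, the $a_i$ are Laurent monomials in $s_1^\ell,\dots,s_m^\ell$. Also $\Delta=s^\mu\Delta_0(s)$ for a polynomial $\Delta_0$ with $\Delta_0(0)\ne0$.

Fix $h=h_j$ and a point $\xi\in X_{\ge0}$ of this chart. Split $s=(s',s'')$ so that $\xi=(0,\xi'')$, where all entries of $\xi''$ are positive.

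\medskip\noindent{\it Claim.} Near $\xi$ the function $h$ is a Laurent monomial in $s'$ times a nonvanishing holomorphic function.

\medskip\noindent{\it Proof of Claim.}
Assume first that $s''$ is not empty. The polynomial $\Delta_0(0,s'')$ is nonzero. So we can choose affine coordinates $(w,w')$ for $s''$, centred at $\xi''$ and with $w\in\C$, such that $\Delta_0$ does not vanish identically on the $w$-axis. For $0<\delta'\ll\delta\ll1$ it has no zeros on the closure of
\[
\Omega=\{|s'_i|<\delta',\ \ \delta<|w|<2\delta,\ \ \|w'\|<\delta'\},
\]
and for small $\eta$ the function $h$ is holomorphic on
\[
\Omega^+=\{|s'_i|<\delta',\ s'_i\in\Sec_\eta,\ \ |w|<2\delta,\ \ \|w'\|<\delta'\}.
\]
Let $\Pi$ be the product of the $s'_i$ and let $\Omega^*=\Omega\setminus\{\Pi=0\}$. The roots of $G_j$ form an unramified covering of $\Omega^*$. It is pulled back along the map which raises each $s_i'$ to the power $\ell$. Thus the monodromy around $s'_i=0$ is the $\ell$-th power of a permutation of the roots, and is trivial. The loop in $w$ fixes the branch $h$, since it bounds a disc in $\Omega^+$. These loops generate the fundamental group, so $h$ continues from $\Omega\cap\Omega^+$ to a single-valued function on $\Omega^*$.

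The leading coefficient of $G_j$ divides $\Delta$. Hence $\Pi^Nh$ is bounded on $\Omega^*$ for large $N$, and it extends holomorphically to $\Omega$. Expand it as a Laurent series in $w$. The coefficients of negative powers are holomorphic in $(s',w')$, and they vanish when all $s'_i\in\Sec_\eta$. So they vanish identically. Therefore $\Pi^Nh$ extends from $\Omega^+$ to a neighbourhood of $\xi$.

The same argument, with the constant term of $G_j$, applies to $\Pi^N/h$. The product of the two germs is $\Pi^{2N}$, so the Claim follows from unique factorisation of holomorphic germs. If $s''$ is empty then $\Delta_0(\xi)\ne0$, and we argue in the same way without $w$ and $w'$.

\medskip
By the Claim, $h$ has an order of vanishing along each toric divisor $D$ at each point of $D\cap X_{\ge0}$. This order is locally constant and $D\cap X_{\ge0}$ is connected, so it is a single integer $\nu_D$. Write $\sum\nu_DD=A-A'$ with $A,A'$ ample and torus-invariant. Then $q_j=g_{A'}/g_A$ has the required property.
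\end{proof}

\subsection{Construction of the formula}

\begin{prop}\label{p:formula}
Let $h=(h_1,\dots,h_r)$ be a tuple of sectorial functions. There is a Perron formula whose value at each $a\in\R_{>0}^m$ is $h(a)$, and which has the following property. Suppose $F,G\in\Qsf(a,x)$ agree on the graph of $h$. Then $F(a,x)=G(a,x)$ whenever $P$ is a semifield and $x$ is a value of the formula at $a\in P^m$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:boundary} and write $\tilde h_j=h_j/q_j$, a function of $b$. Fix an ample invariant divisor $A$ and let $X^\circ\supset X_{\ge0}$ be the smooth affine variety where the section $g_A$ is nonzero. Put $O=\Q[X^\circ]$. Its elements are Laurent polynomials divided by powers of $g_A$. By Lemma~\ref{l:polya} and compactness,
\begin{equation}\label{e:Opos}
\text{an element of $O$ which is strictly positive on $X_{\ge0}$ lies in $\Qsf(b)$.}
\end{equation}

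\medskip\noindent{\it Step 1: the positive sheet.}
Let $E=\Q(b,\tilde h_1,\dots,\tilde h_r)$, a field of meromorphic functions on a product of sectors, and let $d=[E:\Q(b)]$. Let $B$ be the integral closure of $O$ in $E$. Then $Y=\operatorname{Spec}B$ is normal and $\pi:Y\to X^\circ$ is finite. Let $\mathcal Y\subset Y(\C)$ be the compact set $\pi^{-1}(X_{\ge0})$.

For $\xi\in X_{\ge0}$ the field $E$ embeds in the field of meromorphic germs at $\xi$. The elements of $B$ become holomorphic germs, because they are integral over $O$. This defines a germ $\sigma$ of a holomorphic section of $\pi$ at $\xi$. The values $\sigma(\xi)$ form a continuous section $\sigma:X_{\ge0}\to\mathcal Y$, on which all elements of $B$ are real.

The analytic space $Y(\C)$ is normal of dimension $m$, hence locally irreducible; see \cite[Expos\'e~XII]{SGA1} for the comparison of algebraic and analytic local rings. So the image of the local section fills a neighbourhood of $\sigma(\xi)$, and $\pi$ is a local biholomorphism there. In particular $\sigma(X_{\ge0})$ is open and closed in $\mathcal Y$.

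The rational functions $\tilde h_j$ on $Y$ are now holomorphic at $\sigma(\xi)$. They are therefore regular there, by faithful flatness of the analytic local ring. So there is $\beta\in B$ which is nonzero at $\sigma(\xi)$ and satisfies $\beta\tilde h_j\in B$ for all $j$. Taking a sum of squares of finitely many such elements, we obtain
\[
\beta_0,\beta_1,\dots,\beta_r\in B,\quad\text{strictly positive on }\sigma(X_{\ge0}),\quad\text{with }\tilde h_j=\beta_j/\beta_0 .
\]

\medskip\noindent{\it Step 2: separating the positive sheet.}
Let $\chi$ be the continuous function on $\mathcal Y$ equal to $d+1$ on $\sigma(X_{\ge0})$ and to $-1$ elsewhere. We claim that for each $\eta>0$ there is $\rho\in B$ with $|\rho-\chi|<\eta$ on $\mathcal Y$.

On a finite fibre $\pi^{-1}(\xi)$ we can interpolate $\chi$ by an element of $B\otimes\C$. Since $\chi$ is real and invariant under complex conjugation, we can take this element in $B\otimes\R$. By compactness it is within $\eta/2$ of $\chi$ over a neighbourhood of $\xi$ in $X_{\ge0}$. A partition of unity gives a finite sum $\sum\theta_ie_i$ within $\eta/2$ of $\chi$ on all of $\mathcal Y$, where $e_i\in B$ and the $\theta_i$ are continuous real functions on $X_{\ge0}$. By the Stone--Weierstrass theorem the $\theta_i$ are uniform limits of elements of $O$. This proves the claim.

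\medskip\noindent{\it Step 3: the formula.}
Fix such a $\rho$ for a small $\eta<\frac14$. Let $f\in O[y]$ be its characteristic polynomial for $E/\Q(b)$. For $0\le j\le r$ and an integer $N\ge0$ define
\[
Q_j(y)=\operatorname{Tr}_{E/\Q(b)}\Big(\beta_j\rho^N\frac{f(y)}{y-\rho}\Big)\in O[y],
\]
where the trace is applied to each coefficient. For $\xi$ in a dense subset of $X_{\ge0}$ the map $\pi$ is a $d$-sheeted covering near $\xi$. At such $\xi$ we have
\[
f(y)=\prod_{\tau}(y-\rho(\tau)),\qquad Q_j(y)=\sum_{\tau}\beta_j(\tau)\rho(\tau)^N\prod_{\tau'\ne\tau}(y-\rho(\tau')),
\]
where $\tau$ and $\tau'$ run through $\pi^{-1}(\xi)$.

If $\eta$ is small, the coefficients of $f$ are within $\frac12$ of those of the polynomial $f_d$ from \eqref{e:model}, everywhere on $X_{\ge0}$. By \eqref{e:Opos},
\[
f(y)=y^d-c_1y^{d-1}-\dots-c_d\qquad\text{with }c_i\in\Qsf(b).
\]
Moreover $f$ is a power of the minimal polynomial of $\rho$, and it has the simple root $\rho(\sigma(\xi))$ at $\xi$. So $f$ is irreducible over $\Q(b)$.

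In $Q_j$ the term with $\tau=\sigma(\xi)$ is $\beta_j(\tau)\rho(\tau)^N$ times a polynomial near $(y+1)^{d-1}$. So each of its $d$ coefficients is at least a positive constant times $(3/2)^N$. The other terms have coefficients of size $O((5/4)^N)$. These bounds are uniform in $\xi$. For large $N$ all coefficients of $Q_j$ are thus at least $1$ on $X_{\ge0}$, and by \eqref{e:Opos} they lie in $\Qsf(b)$.

At $y=\rho(\sigma(\xi))$ only the term with $\tau=\sigma(\xi)$ survives. Hence $Q_j(\rho)/Q_0(\rho)=\tilde h_j$. The $c_i$ and the functions $R_j=q_jQ_j/Q_0$ therefore form a Perron formula. Its value over $\R_{>0}$ is $h$, because a real Perron equation has only one positive root.

\medskip\noindent{\it Step 4: identities.}
Substitute $a_i=b_i^\ell$ and $x_j=R_j(b,y)$ in the equation $F=G$ and clear denominators. We obtain an equation between two polynomials in $y$ with coefficients in $\Qsf(b)\cup\{0\}$. Lower both degrees below $d$ by repeatedly replacing $y^d$ with $c_1y^{d-1}+\dots+c_d$. At any $(b,\rho)$ as in Definition~\ref{d:formula}, in any semifield, the resulting equation is equivalent to $F=G$. Its two sides agree at the element $\rho\in E$, which has degree $d$ over $\Q(b)$. So they are the same polynomial.
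\end{proof}

\subsection{Consequences of the real inequality}
In this subsection we assume condition (c) of Theorem~\ref{t:transfer}. Put $\Phi(\alpha,z)=\log\varphi(e^\alpha,e^z)$ and $\zeta(\alpha)=\log p(e^\alpha)$. By \eqref{e:bound},
\[
\|\zeta(\alpha')-\zeta(\alpha)\|\le C\,\|\Phi(\alpha,\zeta(\alpha'))-\Phi(\alpha',\zeta(\alpha'))\|,
\]
so $\zeta$ is Lipschitz by Lemma~\ref{l:tube}. Also the Jacobian matrix $J=\partial\Phi/\partial z$ satisfies
\begin{equation}\label{e:rank}
\|J(\alpha,\zeta(\alpha))z\|\ge\|z\|/C\qquad\text{for all }\alpha\in\R^m,\ z\in\R^r.
\end{equation}

\begin{lemma}\label{l:csector}
The map $\zeta$ extends holomorphically to a tube, with bounded derivative. The coordinates of $p$ are sectorial.
\end{lemma}

\begin{proof}
Fix $\alpha_0\in\R^m$. By \eqref{e:rank} the matrix $J(\alpha_0,\zeta(\alpha_0))$ has a left inverse $L$ of norm at most $C$. By Lemma~\ref{l:tube} there are $\delta,\delta'>0$, independent of $\alpha_0$, such that for complex $\alpha$ with $\|\alpha-\alpha_0\|<\delta$ the map $z\mapsto z-L\Phi(\alpha,z)$ is a contraction of the closed complex ball of radius $\delta'$ about $\zeta(\alpha_0)$. Its fixed point is holomorphic in $\alpha$. Since $\zeta$ is Lipschitz, we can shrink $\delta$ uniformly so that the fixed point is $\zeta(\alpha)$ for real $\alpha$. These local extensions agree on overlaps by the identity theorem. Cauchy's estimates bound the derivative on a thinner tube.

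By the Tarski--Seidenberg theorem the graph of $p_j$ is described by signs of polynomials over $\Q$. It has empty interior, so a nonzero polynomial over $\Q$ vanishes on it. Thus $p_j$ is algebraic over $\Q(a)$.
\end{proof}

Call an element $e$ of a semifield $P$ \emph{finite} if $e+e'=N$ for some $e'\in P$ and some positive integer $N$. Sums and products of finite elements are finite. We need a standard cancellation trick.

\begin{lemma}\label{l:cancel}
Suppose $\omega+e=1+e$ in $P$, where $e$ and $e/\omega$ are finite. Then $\omega=1$.
\end{lemma}

\begin{proof}
By induction $N\omega+e=N+e$ for all $N\ge1$. Choose $e'$ and $N$ with $e+e'=N$. Adding $e'$ and dividing by $N$ gives $\omega+1=2$. Choosing instead $e'$ and $N$ with $e+e'=N\omega$ gives $2\omega=1+\omega$. Hence $2\omega=2$.
\end{proof}

\begin{prop}[Uniqueness]\label{p:unique}
For any semifield $P$ and any $a\in P^m$, the equations $\varphi(a,x)=1$ have at most one solution in $P^r$.
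\end{prop}

\begin{proof}
Let $\mathcal F=\Qsf(a,x,x')$, and for $g\in\Qsf(a,x)$ write $g'=g(a,x')$. Two solutions define a homomorphism $\ev:\mathcal F\to P$ with $\ev(\varphi_j)=\ev(\varphi'_j)=1$. Put $\omega_i=x_i/x_i'$. We must show that $\ev(\omega_i)=1$.

Regard elements of $\mathcal F$ as functions on $\R_{>0}^{m+2r}$. Let $\mathcal O$ be the ring of differences $g_1-g_2$ of bounded elements of $\mathcal F$. The differences with $\ev(g_1)=\ev(g_2)$ form an ideal $I$ of $\mathcal O$. By Lemma~\ref{l:polya} an element of $\mathcal O$ with positive infimum lies in $\mathcal F$, and so it is a unit of $\mathcal O$. Applying this to $N-g$ shows that $\ev(g)$ is finite whenever $g\in\mathcal F$ is bounded. By Lemma~\ref{l:tube} the elements of $\mathcal O$ are Lipschitz in logarithmic coordinates.

For $g\in\mathcal F$ define
\[
\kappa(g)=\frac{g}{g+1}-\frac1{g+1}=\tanh\big(\tfrac12\log g\big)\in\mathcal O.
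\]
If $\ev(g)=1$ then $\kappa(g)\in I$. We have $\kappa(1/g)=-\kappa(g)$ and
\begin{align*}
\kappa(fg)&=\kappa(f)+\kappa(g)-\kappa(f)\kappa(g)\kappa(fg),\\
\kappa\Big(\frac{f+g}{f'+g'}\Big)&=\theta\,\kappa(f/f')+(1-\theta)\,\kappa(g/g'),\qquad\theta=\frac{f+f'}{f+f'+g+g'}\in\mathcal O.
\end{align*}
By induction on a subtraction-free expression for $g\in\Qsf(a,x)$, the element $\kappa(g/g')$ lies in the ideal generated by the $\kappa(\omega_i)$. In particular
\begin{equation}\label{e:M}
\kappa(\varphi_j/\varphi'_j)=\sum_iM_{ji}\,\kappa(\omega_i)\qquad\text{with }M_{ji}\in\mathcal O.
\end{equation}
Differentiating with respect to $\log x_i$ shows that $M=J$ where $x=x'$.

Let $D=\det(M^{\mathsf T}M)\ge0$ and $H=\sum_j(\kappa(\varphi_j)^2+\kappa(\varphi'_j)^2)\in I$. By \eqref{e:rank} we have $D\ge C^{-2r}$ where $x=x'=p(a)$. Where $H$ is small, \eqref{e:bound} forces $\log x$ and $\log x'$ to be uniformly close to $\log p(a)$, and then $D\ge\frac12C^{-2r}$ by the Lipschitz property. Thus $D+H$ has positive infimum, and $D$ is a unit modulo $I$. The left side of \eqref{e:M} lies in $I$. Multiplying by $M^{\mathsf T}$ and using Cramer's rule, we get $\kappa(\omega_i)\in I$.

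Write $\kappa(\omega_i)=g_1-g_2$ with $g_1,g_2\in\mathcal F$ bounded and $\ev(g_1)=\ev(g_2)$. Then $\omega_i+(1+\omega_i)g_2=1+(1+\omega_i)g_1$. So $\omega=\ev(\omega_i)$ satisfies
\[
\omega+e=1+e,\qquad\text{where } e=(1+\omega)\ev(g_1).
\]
Finally let $\Psi=\sum_j(\varphi_j+1/\varphi_j+\varphi'_j+1/\varphi'_j)$. By \eqref{e:bound} the functions $\omega_i^{\pm1}/\Psi^N$ are bounded for large $N$. Since $\ev(\Psi)=4k$, it follows that $\omega$ and $\omega^{-1}$ are finite. Hence $e$ and $e/\omega$ are finite, and $\omega=1$ by Lemma~\ref{l:cancel}.
\end{proof}

\subsection{Consequences of unique solvability over $\KK_{>0}$}
In this subsection we assume condition (a) instead.

\begin{lemma}\label{l:asector}
The set $Z(\R_{>0})$ is the graph of a map $p$ with sectorial coordinates. Moreover $Z(P)\to P^m$ is injective for every semifield $P$ lying in a field.
\end{lemma}

\begin{proof}
The field $\KK$ is algebraically closed \cite{Markwig}. So the series with real coefficients form a real closed field $\KK_\R$, in which $t$ is a positive infinitesimal. By quantifier elimination \cite{BCR}, a first-order property with real constants which holds for $t$ in $\KK_\R$ holds in $\R$ for all sufficiently small positive numbers. Defining sectors in $\KK$ as in $\C$, we have
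\[
\Sec_t(\KK)\subset\KK_{>0}\subset\Sec_\varepsilon(\KK)\qquad\text{for all real }\varepsilon>0.
\]
Injectivity in (a) therefore gives a real $\varepsilon>0$ such that $Z(\C)\cap\Sec_\varepsilon^{m+r}$ projects injectively to $\C^m$. Surjectivity then gives a real $\delta\in(0,\varepsilon)$ such that the image contains $\Sec_\delta^m$. Thus $Z(\C)\cap(\Sec_\delta^m\times\Sec_\varepsilon^r)$ is the graph of a map $p:\Sec_\delta^m\to\Sec_\varepsilon^r$.

The components of $Z(\C)$ which meet this graph have dimension at most $m$. So their union is an unramified covering over the complement of a hypersurface in $T^m(\C)$, and $p$ is holomorphic off this hypersurface. The Cayley transform maps $\Sec_\varepsilon$ onto a bounded convex domain. By Riemann's extension theorem and the open mapping theorem, $p$ extends from the complement of the hypersurface to a holomorphic map $\Sec_\delta^m\to\Sec_\varepsilon^r$. The graph of this extension lies in $Z$, so the extension is $p$. By uniqueness $p$ commutes with complex conjugation. Hence its graph over $\R_{>0}^m$ is $Z(\R_{>0})$. Its coordinates are algebraic as in Lemma~\ref{l:csector}.

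Let $Y\subseteq T^{m+2r}$ be the union of those irreducible components of $Z\times_{T^m}Z$ which are not contained in the diagonal. Points off the diagonal are dense in $Y(\C)$, so $Y(\C)$ misses the open set $\Sec_\varepsilon^{m+2r}$. By quantifier elimination $Y(\KK_{>0})$ is empty. By Proposition~\ref{p:ET} a positive Laurent polynomial vanishes on $Y$. Hence $Y(P)$ is empty whenever $P$ lies in a field, which proves the last statement.
\end{proof}

\begin{prop}\label{p:ab}
Condition \textup{(a)} implies condition \textup{(b)}.
\end{prop}

\begin{proof}
Take the Perron formula for $p$ given by Proposition~\ref{p:formula}. Its values satisfy all relations of $Z$, which gives existence.

For uniqueness let $A$ be the localisation of $\Q[Z]$ at the positive Laurent polynomials. It is reduced, and it is nonzero since $Z(\R_{>0})\ne\emptyset$. Let $\mathcal S$ be the image of $\Qsf(a,x)$ in $A$. If $f/g$ and $f_1/g_1$ have the same image, then $wfg_1=wf_1g$ is a relation of $Z$ for some positive $w$. So evaluation at any point of $Z(P)$ defines a homomorphism $\mathcal S\to P$.

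Use Lemma~\ref{l:adjoin} to adjoin to $\mathcal S$ elements $b_1,\dots,b_m,\rho$ as in Definition~\ref{d:formula}. We obtain a semifield $\mathcal S'$ lying in a reduced algebra $A'$. The set $Z(\mathcal S')$ contains both $(a,x)$ and $(a,R(b,\rho))$. By Lemma~\ref{l:asector} these points agree in every residue field of $A'$. Since $A'$ is reduced, $x=R(b,\rho)$ in $\mathcal S'$.

Now let $P$ be Perron closed and $\bar a\in P^m$. Choose $\bar b,\bar\rho$ in $P$ as in Definition~\ref{d:formula}. For any $(\bar a,\bar x)\in Z(P)$ the homomorphism $\mathcal S\to P$ extends to $\mathcal S'$ with $(b,\rho)\mapsto(\bar b,\bar\rho)$. Hence $\bar x=R(\bar b,\bar\rho)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Conditions (a) and (b) are equivalent by Propositions~\ref{p:ab} and~\ref{p:valued}.

Assume (c). Lemma~\ref{l:csector} and Proposition~\ref{p:formula} give a Perron formula whose values satisfy all relations of $Z$. Together with Proposition~\ref{p:unique} this proves (b). It also shows that $\varphi=1$ defines $Z(P)$ if $P$ is Perron closed, and hence for every $P$ by Lemma~\ref{l:adjoin}. So the final statements of the theorem hold.

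Assume (b). Since $\R_{>0}$ is Perron closed, $Z(\R_{>0})$ is the graph of a map $p$. Let $\mathcal P$ be the Perron closed semifield of all functions $\R_{>0}^{m+r}\to\R_{>0}$. Write $F\sim G$ if $|\log F-\log G|\le C\|\log\varphi\|$ for some constant $C$ and some finite tuple $\varphi=(f_j/g_j)_j$ coming from relations of $Z$. This is an equivalence relation compatible with sums and products, so $\mathcal P/{\sim}$ is a Perron closed semifield. Both $(a,x)$ and $(a,p(a))$ define points of $Z(\mathcal P/{\sim})$. Hence $x_j\sim p_j(a)$ for all $j$, and this gives \eqref{e:bound}.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Theorem~\ref{t:formula}}\label{s:critical}

It remains to check the real inequality for the critical point equations.

\begin{lemma}\label{l:chamber}
Suppose $v_1,\dots,v_n\in\Z^r$ span $\R^r$.
\begin{enumerate}
\item If $w$ is an interior point of $\Cone(v_1,\dots,v_n)$ and $\gamma\in\R_{>0}^n$, then the equation $\sum\gamma_ix^{v_i}v_i=w$ has a unique solution in $\R_{>0}^r$.
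\item There are a finite set $\mathcal U\subset\Z^r\setminus\{0\}$ and $C>0$ with the following property. For each $z\in\R^r$ there are $u\in\mathcal U$ and $\mu\ge\|z\|/C$ such that
\[
\partial_u^+W(xe^z)\ge e^{\mu}\,\partial^+_uW(x),\qquad\partial_u^-W(xe^z)\le e^{-\mu}\,\partial^-_uW(x)
\]
for all $\gamma\in\R^n_{>0}$ and $x\in\R_{>0}^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the theorem of Birch and Galkin. Write $w=\sum y_iv_i$ with all $y_i>0$. The function $z\mapsto\sum_i(\gamma_ie^{\langle v_i,z\rangle}-y_i\langle v_i,z\rangle)$ is strictly convex and tends to $+\infty$ at infinity, so it has exactly one critical point.

For (2), the hyperplanes $v_i^\perp$ divide $\R^r$ into pointed rational cones. Let $\mathcal U$ be the set of primitive generators of their rays and let $C=\sum_{u\in\mathcal U}\|u\|$. Write $z=\sum\mu_uu$ with $\mu_u\ge0$, using the rays of one cone which contains $z$. Choose $u$ with $\mu=\mu_u$ maximal, so that $\mu\ge\|z\|/C$. No function $\langle v_i,\cdot\rangle$ changes sign on the cone. Hence $\langle v_i,z\rangle\ge\mu$ if $\langle v_i,u\rangle>0$, and $\langle v_i,z\rangle\le-\mu$ if $\langle v_i,u\rangle<0$.
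\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:formula}]
Fix the exponents of a complete Laurent polynomial, so that $\Cone(v_1,\dots,v_n)=\R^r$. Let $Z\subset T^{n+r}$ be the subvariety $\sum\gamma_ix^{v_i}v_i=0$, with the $\gamma_i$ as parameters. By Lemma~\ref{l:chamber}(1), $Z(\R_{>0})$ is the graph of a map $p$. For $u\ne0$ the equation \eqref{e:crit} is a relation of $Z$. Put $\varphi_u=\partial_u^+W/\partial_u^-W$. By Lemma~\ref{l:chamber}(2),
\[
\max_{u\in\mathcal U}\,\log\varphi_u(\gamma,p(\gamma)e^z)\ge2\|z\|/C.
\]
So condition (c) of Theorem~\ref{t:transfer} holds with $\varphi=(\varphi_u)_{u\in\mathcal U}$. The equations $\varphi=1$ then define $Z(P)$ for every semifield $P$, and therefore so do the equations \eqref{e:crit}. Theorem~\ref{t:transfer} now gives Theorem~\ref{t:formula}, part (1) of Theorem~\ref{t:main}, and existence in part (2).

For the converse in part (2), take a Perron equation \eqref{e:perron}. The Laurent polynomial
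\begin{equation}\label{e:converse}
W=x+\sum_{j=1}^d\frac{c_j}{2j-1}\,x^{1-2j}
\end{equation}
is complete. A critical point satisfies $x=\sum c_jx^{1-2j}$, so $y=x^2$ solves \eqref{e:perron}. Part (3) was proved in Lemma~\ref{l:adjoin}.
\end{proof}

\begin{remark}
Radicals alone do not suffice in Theorem~\ref{t:formula}. To see this apply \eqref{e:converse} to the equation $y^5=y+1$, whose Galois group is $S_5$.
\end{remark}

We denote the critical point by $\pcrit$. By uniqueness it commutes with all homomorphisms of semifields. For $\Val:\KK_{>0}\to\Rtrop$ this identifies the tropical critical point of \cite{JR} with the critical point over $\Rtrop$. Other quotients give a quantitative form of the continuity proved in \cite{Rietsch}.

\begin{cor}
Let $W$ be complete over $\KK_{>0}$, let $\delta>0$, and put $U_\delta=\{c\in\KK\mid\Val(c-1)\ge\delta\}$. If the coefficients of $W$ are multiplied by elements of $U_\delta$, then so are the coordinates of $\pcrit$.
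\end{cor}

\begin{proof}
Leading terms do not cancel in $\KK_{>0}$, so addition descends to $\KK_{>0}/U_\delta$. Apply Theorem~\ref{t:main}(1) to this semifield.
\end{proof}

The next corollary says that $\pcrit$ minimises $W$ up to any factor $1+1/N$. Over $\Rtrop$ it says that the tropical critical point maximises the tropicalisation of $W$, which is the main assertion of \cite[Theorem~1.2]{JR}.

\begin{cor}
Let $W$ be complete over a Perron closed semifield $P$. For all $x\in P^r$ and all integers $N\ge1$ there is $e\in P$ with $N\,W(\pcrit)+e=(N+1)\,W(x)$.
\end{cor}

\begin{proof}
On $\R_{>0}^{n+r}$ we have $W(p(\gamma))\le W(x)$, and so
\[
e(\gamma,x):=(N+1)W(x)-N\,W(p(\gamma))\ge W(x).
\]
Use logarithmic coordinates. By Lemmas~\ref{l:tube} and~\ref{l:csector}, the functions $\log W(x)$ and $\log W(p(\gamma))$ extend to a tube with bounded derivatives. On a thinner tube $W(x)$ and $W(p(\gamma))$ differ from their values at the real part by a relative error of at most $1/(2N+2)$. Then $e$ has no zeros there, so it is sectorial.

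Apply Proposition~\ref{p:formula} to $(p,e)$ as a function of $(\gamma,x)$. A value of the resulting formula in $P$ satisfies \eqref{e:crit} and the required identity. Its first $r$ coordinates form $\pcrit$ by uniqueness.
\end{proof}

\section{Applications to potentials with logarithmic terms}\label{s:log}

Fix $v_1,\dots,v_n,w_1,\dots,w_s\in\Z^r$, with $s\ge0$. We no longer assume that $W$ is complete. The critical point equation of $W-\sum_j\lambda_j\log x^{w_j}$ is
\begin{equation}\label{e:logcrit}
\sum_i\gamma_ix^{v_i}v_i=\sum_j\lambda_jw_j .
\end{equation}
Over a semifield we read this as
\begin{equation}\label{e:logcrit2}
\partial_u^+W(x)+\Lambda_u^-=\partial_u^-W(x)+\Lambda_u^+\quad\text{for all }u\in\Z^r,\qquad\Lambda_u^\pm=\sum_j\langle w_j,u\rangle_\pm\lambda_j.
\end{equation}
Let $\mathcal C=\{\sum\lambda_jw_j\mid\lambda_j\in\R_{>0}\}$, which is $\{0\}$ if $s=0$. For $I\subseteq\{1,\dots,n\}$ let $\Cone_I$ be the closed cone generated by the $v_i$ with $i\in I$.

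\begin{theorem}\label{t:log}
The following are equivalent.
\begin{enumerate}
\item For all $\gamma_i,\lambda_j\in\KK_{>0}$ there is a unique critical point in $\KK_{>0}^r$.
\item The same holds over every Perron closed semifield.
\item The set $\mathcal C$ lies in the interior of $\Cone(v_1,\dots,v_n)\subseteq\R^r$, and it is contained in every $\Cone_I$ that it meets.
\end{enumerate}
\end{theorem}

The second condition in (3) is automatic for $s\le1$. It fails in Example~\ref{ex:fail}.

\begin{proof}
Let $Z$ be the subvariety \eqref{e:logcrit}, with parameters $(\gamma,\lambda)$. Clearly (2) implies (1).

Assume (3). For positive real parameters there is a unique solution $p$ by Lemma~\ref{l:chamber}(1). In particular for $u\ne0$ neither side of \eqref{e:logcrit2} is an empty sum. Let $\varphi_u$ be the left side divided by the right side. Put $w=\sum\lambda_jw_j$ and $A^\pm=\partial_u^\pm W(p)$.

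We claim that $\Lambda_u^+\le A^+$. Minimise $\sum y_i\langle v_i,u\rangle_+$ over all $y\in\R_{\ge0}^n$ with $\sum y_iv_i=w$, and let $I$ be the support of a minimiser. By linear programming duality there is $u'\in\R^r$ with $\langle v_i,u'\rangle\le\langle v_i,u\rangle_+$ for all $i$, and with equality for $i\in I$. Since $w\in\mathcal C\cap\Cone_I$, every $w_j$ lies in $\Cone_I$. Hence $\langle w_j,u\rangle_+\le\langle w_j,u'\rangle$, and
\[
\Lambda_u^+\le\langle w,u'\rangle=\sum_i\gamma_ip^{v_i}\langle v_i,u'\rangle\le A^+ .
\]
Given $z$, choose $u$ and $\mu$ as in Lemma~\ref{l:chamber}(2). Writing $S=A^++\Lambda_u^-=A^-+\Lambda_u^+$, we obtain
\[
\varphi_u(pe^z)\ge\frac{e^\mu A^++\Lambda_u^-}{e^{-\mu}A^-+\Lambda_u^+}=e^\mu\,\frac{S+(e^\mu-1)A^+}{S+(e^\mu-1)\Lambda_u^+}\ge e^\mu.
\]
So $(\varphi_u)_{u\in\mathcal U}$ satisfies \eqref{e:bound}, and (2) follows from Theorem~\ref{t:transfer} as in Section~\ref{s:critical}.

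Assume (1). By Theorem~\ref{t:transfer}, $Z$ is uniquely solvable over $\R_{>0}$. Uniqueness shows that the $v_i$ span $\R^r$, and existence shows that $\mathcal C$ lies in the interior of their cone. Suppose that $w\in\mathcal C\cap\Cone_I$ while, say, $w_1\notin\Cone_I$. By Carath\'eodory's theorem we may assume that the $v_i$ with $i\in I$ are independent. Add to $w$ the largest multiple of $w_1$ which keeps it in $\Cone_I$, and shrink $I$ so that $w$ is in the relative interior of $\Cone_I$. Then $w_1$ is not in the span of $\Cone_I$. The remaining conditions on $w$ are rational linear equations and inequalities, so we may take $w=\sum\lambda^0_jw_j$ with positive integers $\lambda^0_j$.

Write $w=\sum y_iv_i=\sum y_i'v_i$, where $y\ge0$ has support $I$ and all $y'_i>0$. Choose the parameters
\[
\gamma_i=(1-t^2)y_i+t^2y'_i,\qquad\lambda_1=\lambda_1^0+\sqrt{-1}\,t,\qquad\lambda_j=\lambda_j^0\quad(j>1).
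\]
Then $\sum\gamma_iv_i=w$, and the positive critical point $x$ satisfies
\begin{equation}\label{e:contradiction}
\sum_i\gamma_ix^{v_i}v_i=w+\sqrt{-1}\,t\,w_1.
\end{equation}
Taking real parts does not change the valuation of an element of $\KK_{>0}$. So $\Val(x)$ and the zero vector are both critical points over $\Rtrop$ of the tropicalisation of $W-\log x^w$. This potential has a single logarithmic term and satisfies (3). By the implication already proved, $\Val(x)=0$.

Now pair \eqref{e:contradiction} with a real vector which is orthogonal to $\Cone_I$ but not to $w_1$. The left side has valuation at least $2$ and the right side has valuation $1$. This contradiction proves (3).
\end{proof}

\section{Applications to subtraction-free maps}\label{s:maps}

Cluster mutations have subtraction-free rational inverses, so they are bijective over every semifield. The following theorem describes the larger class of maps which are bijective over every Perron closed semifield.

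\begin{theorem}\label{t:jacobian}
For $\psi\in\Qsf(x_1,\dots,x_r)^r$ the following are equivalent.
\begin{enumerate}
\item $\psi$ is a bijection of $\KK_{>0}^r$.
\item $\psi$ is a bijection of $P^r$ for every Perron closed semifield $P$.
\item $\det(\partial\log\psi_i/\partial\log x_j)$ is bounded away from zero on $\R_{>0}^r$.
\end{enumerate}
In this case $\psi$ is injective over every semifield, and its inverse is given by a Perron formula.
\end{theorem}

\begin{proof}
Write $\psi_j=f_j/g_j$ with $f_j,g_j$ positive, and let $Z$ be the subvariety given by the equations $f_j(x)=a_jg_j(x)$. Put $\Psi(z)=\log\psi(e^z)$.

Assume (3). The Jacobian matrix of $\Psi$ is bounded by Lemma~\ref{l:tube}, so its inverse is bounded too. By Hadamard's global inverse function theorem, $\Psi$ is a diffeomorphism of $\R^r$ with Lipschitz inverse. This gives \eqref{e:bound} with $\varphi_j=\psi_j/a_j$. Theorem~\ref{t:transfer} now yields (2) and the final statement.

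Clearly (2) implies (1). If (1) holds then $Z$ satisfies condition (c) of Theorem~\ref{t:transfer}. As observed before \eqref{e:rank}, the map $\zeta=\Psi^{-1}$ is then Lipschitz. This implies (3).
\end{proof}

\end{document}
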